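\documentclass[twocolumn,prc,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\xt}{\mathbf{x}}
\newcommand{\yt}{\mathbf{y}}
\newcommand{\kt}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\result}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\begin{document}

\title{A convergent expansion for the gluon spectrum in the glasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical gluon production in the collision of two finite nuclei with smooth color sources of arbitrary strength. We prove that the Coulomb gauge spectrum has a gauge invariant limit at infinite proper time. The linearized Coulomb gauge formula is the first term of a series for this limit. The series converges for weak fields and can diverge for strong ones. An explicit resummation converges geometrically at any field strength, uniformly in the gluon momentum. The same resummation applies to the saturation corrections to the dilute-dense limit. We also find the exact soft limit of the spectrum, which for finite nuclei generically gives a logarithmically divergent multiplicity.
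\end{abstract}

\maketitle

\section{Introduction}

At leading order the Color Glass Condensate~\cite{MV} reduces gluon production to an initial value problem for the classical Yang-Mills (CYM) equations. The Wilson lines $U(\xt)$ and $V(\xt)$ of the two nuclei fix a boost invariant field, the glasma, at proper time $\tau=0^+$~\cite{KMW,LM}. The gluons are the radiation into which this field decays. Their spectrum is known analytically when one source is weak~\cite{pA}. When both are strong it is computed on the lattice, by imposing the transverse Coulomb gauge at a finite time~\cite{lattice}.

Building on Ref.~\cite{BM}, Blaizot, Lappi and Mehtar-Tani~\cite{BLM} proposed to rotate the exact initial fields to Coulomb gauge and to evolve them linearly. Their simulations show that this reproduces the CYM spectrum to about 15\% around the saturation scale $Q_s$. They left open both the formal status of the gauge rotation and the convergence of the corrections to their formula.

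Analytical work beyond the dilute-dense limit has concerned the lowest orders of formal expansions. Balitsky~\cite{Balitsky} set up an expansion in commutators of the two Wilson lines. The first saturation correction in the projectile was obtained in part in Refs.~\cite{CKW,MS} and completed by Li and Skokov~\cite{LS2,LS3}. Higher orders have been studied numerically~\cite{SS}, and recent closed results concern the dilute-dense and weak field limits~\cite{Gelis,RF}. To our knowledge no expansion has been shown to converge to the nonlinear spectrum, nor has that spectrum been shown to have a limit as $\tau\to\infty$.

In this paper we answer three questions.
\begin{itemize}
\item Does the CYM spectrum have a limit at infinite time, and does the limit depend on the gauge?
\item Can the exact spectrum of two dense nuclei be recovered, with a controlled error, from the corrections to the linearized formula?
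\item Do the final state interactions, summed to all orders, remove the $1/k^2$ singularity at small transverse momentum $k=|\kt|$?
\end{itemize}

We work configuration by configuration, with one assumption: $U$ and $V$ are smooth $SU(N_c)$ valued functions on the plane completed by a point at infinity. We refer to this as a collision of \emph{finite nuclei}. It includes the usual products
\begin{equation}\label{eq:wilson}
U=\prod_{j=1}^{N_y}e^{\Lambda^A_j},\qquad
\Lambda^A_j\propto\frac{1}{\nabla^2-m^2}\,\rho^A_j ,
\end{equation}
and likewise for $V$, if the charge densities are smooth and compactly supported and either $m>0$ or each $\rho_j$ is color neutral. Indeed, $\Lambda_j$ then either decays exponentially or is harmonic near infinity. The strength of the sources is not restricted. Infinite nuclei and sources without an ultraviolet regulator are not covered.

In Sec.~\ref{sec:sphere} we map the whole evolution to a finite time interval and state the estimate on which the paper rests. Section~\ref{sec:limit} answers the first question, Secs.~\ref{sec:series} and~\ref{sec:example} the second, and Sec.~\ref{sec:IR} the third. The Coulomb gauge is constructed in Appendix~\ref{app:coulomb}, and the basic estimate is proved in Appendices~\ref{app:real} and~\ref{app:complex}.

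\section{Yang-Mills equations on the transverse sphere}
\label{sec:sphere}

We absorb a factor $-ig$ into the gauge field, so that $D=\partial+[A,\cdot\,]$, and use the color product $X\cdot Y=-2\,\mathrm{Tr}\,XY$. Let $\cE=(\cE_r,\cE_\theta,\cE_\eta)$ be the electric field in an orthonormal frame and $\cB$ the longitudinal magnetic field. In the gauge $A_\tau=0$ the initial conditions are~\cite{KMW}
\begin{equation}\label{eq:init}
A_i=\alpha^A_i+\alpha^B_i,\qquad \cE_\eta=[\alpha^A_i,\alpha^B_i],
\end{equation}
with $\alpha^A_i=U^{-1}\partial_iU$ and $\alpha^B_i=V^{-1}\partial_iV$, while $A_\eta=\cE_r=\cE_\theta=0$.

We use the conformal map introduced for hydrodynamics by Gubser and Yarom~\cite{Gubser}. Choose a unit of length $R$, for instance the nuclear radius, and set
\begin{equation}
u=\tau-r=\tan\frac{T-\chi}{2},\quad v=\tau+r=\tan\frac{T+\chi}{2},
\end{equation}
where $(r,\theta)$ are polar coordinates. With $\ub=\sqrt{1+u^2}$, $\vb=\sqrt{1+v^2}$ and $\varpi=2/(\ub\vb)$, the Minkowski metric is $\varpi^{-2}$ times
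\begin{equation}\label{eq:metric}
\ud T^2-\ud\chi^2-\sin^2\!\chi\ud\theta^2-s^2\ud\eta^2,\qquad s=\sin T .
\end{equation}
The transverse plane has become a unit sphere, and the forward light cone is the region $T>0$, $T+\chi<\pi$. Since the CYM equations are conformally invariant, we may solve them in the metric \eqref{eq:metric}. We do so on the whole sphere, for $0\le T<\pi$.

Take the gauge $A_T=0$, and let $a=1,2$ label the orthonormal directions $\chi,\theta$. Write $\phi=A_\eta$ and
\begin{equation}\label{eq:defs}
\begin{aligned}
e_a&=\partial_TA_a,& G_a&=D_a\phi/s,\\
B&=\epsilon^{ab}\nabla_aA_b+[A_1,A_2],& \Pi&=\partial_T\phi/s .
\end{aligned}
\end{equation}
The Lagrangian density is $\frac s2(e^2+\Pi^2-B^2-G^2)$. The equations of motion and the Bianchi identities read
\begin{equation}\label{eq:eom}
\begin{aligned}
\partial_TB&=\epsilon^{ab}D_ae_b,\qquad \partial_T\Pi=D_aG_a,\\
\partial_T(se_b)&=s\,\epsilon^{ab}D_aB-[\phi,G_b],\\
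\partial_T(sG_b)&=s\,D_b\Pi-[\phi,e_b],
\end{aligned}
\end{equation}
and Gauss's law is $D_a(se_a)+[\phi,\Pi]=0$. For $F=(e,G,B,\Pi)$ we abbreviate Eq.~\eqref{eq:eom} as
\begin{equation}\label{eq:short}
\partial_TF=(\cL-P\cot T)F+\cQ(A,F)+\cR(\phi,F)/s .
\end{equation}
Here $\cL$ collects the derivative terms, $P$ projects on $(e,G)$, and the bilinear maps $\cQ$ and $\cR$ collect the commutators with $A$ and $\phi$.

At $T=0$ we have $e=G=\phi=0$. The free data are therefore $X=(A,\Pi)|_{T=0}$, and Gauss's law does not constrain them. Equation~\eqref{eq:init} becomes $A_a=\alpha^A_a+\alpha^B_a$, $\Pi=[\alpha^A_a,\alpha^B_a]$, which is smooth on the sphere. We measure the data with the Sobolev norm
\begin{equation}
\|X\|=\|A\|_{H^3(S^2)}+\|\Pi\|_{H^2(S^2)} .
\end{equation}
Let $w(T)=1$ for $T\le\pi/2$ and $w(T)=s$ for $T\ge\pi/2$.

\result{Basic estimate}{For every $\kappa\ge0$ there are constants $d(\kappa)>0$ and $C(\kappa)$ with the following property. Let $X$ be complex data at distance less than $d(\kappa)$ from some smooth real data of norm at most $\kappa$. Then the solution exists for $0\le T<\pi$, depends holomorphically on $X$, and obeys}
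\begin{equation}\label{eq:basic}
|F|\le Cw^{-3/2},\qquad |A|\le Cw^{-1/2}.
\end{equation}

Conformal compactification is a classical tool in scattering theory~\cite{conformal}, and global solutions of the Yang-Mills equations have long been known~\cite{global}. The known decay theorems for large fields, such as those of Ref.~\cite{decay}, do not apply here, because the glasma is fed for all times by currents on the light cone. In our variables the difficulty is the singularity of Eq.~\eqref{eq:short} at $T=\pi$.

To return to Minkowski space we use $\partial_u=\ub^{-2}(\partial_T-\partial_\chi)$ and $\partial_v=\vb^{-2}(\partial_T+\partial_\chi)$. This gives $\cE_r=\varpi^2e_1$ and
\begin{equation}\label{eq:flat}
\begin{aligned}
\cE_\theta&=\varpi\big[\vb^{-2}(e_2+B)+\ub^{-2}(e_2-B)\big],\\
\cB&=\varpi\big[\vb^{-2}(e_2+B)-\ub^{-2}(e_2-B)\big],\\
\cE_\eta&=\varpi\big[\vb^{-2}(\Pi+G_1)+\ub^{-2}(\Pi-G_1)\big].
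\end{aligned}
\end{equation}
If $T>\pi/2$ then $u>0$ and $uv>1$, so $\vb<2\tau$ and $s=\varpi\tau>1/\ub$. Thus $w\ge1/\ub$ everywhere. Since also $\vb\ge\ub$, Eq.~\eqref{eq:basic} implies
\begin{equation}\label{eq:decay}
|\cE|\le C\,\vb^{-1}\ub^{-3/2}.
\end{equation}

\section{The spectrum at infinite time}
\label{sec:limit}

The limit $\tau\to\infty$ at fixed $u$ and $\theta$ is the cone $\chi=\pi-T$. On it $u=-\cot T$ and $s=1/\ub$. Define the Wilson line along each of its generators by
\begin{equation}\label{eq:W}
\frac{\ud W}{\ud T}=-WA_1(T,\pi-T,\theta),\qquad W|_{T=0}=1 .
\end{equation}
The radiation field has two polarization components,
\begin{equation}\label{eq:news}
n(u,\theta)=s^3\,W\,(e_2-B,\ \Pi-G_1)\,W^{-1}.
\end{equation}
By Eq.~\eqref{eq:flat} it is the limit of $\tau(\cE_\theta,\cE_\eta)$, parallel transported to $u=-\infty$. For a gluon of momentum $\kt$ in the direction $\theta$ we define
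\begin{equation}\label{eq:M}
\begin{aligned}
M(\kt)&=\int\ud u\;e^{iku}\,n(u,\theta),\\
N(\kt)&\equiv\frac{\ud N}{\ud y\ud^2\kt}=\frac{|M(\kt)|^2}{\pi g^2k^2}.
\end{aligned}
\end{equation}
A gauge transformation only rotates $n$ by its value at the vertex $T=0$, $\chi=\pi$, so $N$ is gauge invariant.

Equation~\eqref{eq:basic} shows that $W^{\pm1}$ are bounded, even for complex data, and hence that
\begin{equation}\label{eq:nbound}
|n|\le C\,\ub^{-3/2}.
\end{equation}
Such a bound controls the norm
\begin{equation}
\|M\|_*=\sup_{\kt}|M|+\Big(\int\ud k\ud\theta\,|M|^2\Big)^{1/2},
\end{equation}
that is, both the function $k^2N$ and the transverse energy.

We now show that Eq.~\eqref{eq:M} is the limit of the spectrum used in CYM computations. We take the standard definition based on the electric field~\cite{lattice,BLM},
\begin{equation}
N_\tau(\kt)=\frac{\tau\,|\cE(\tau,\kt)|^2}{(2\pi)^2g^2k},
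\end{equation}
which is even in $\kt$ and depends on the gauge at time $\tau$.

\result{Result 1}{Choose at each time a gauge in which $\int\ud^2\xt\,|A_i|^2=o(\tau)$. Then, for every bounded, continuous, even function $h$,}
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}\int\ud^2\kt\;h\,kN_\tau=\int\ud^2\kt\;h\,kN .
\end{equation}
\emph{The condition holds in the Coulomb gauge that minimizes $\int\ud^2\xt\,|A_i|^2$.}
\medskip

We start with the last statement. In the gauge $A_\tau=0$ we have $\partial_\tau A_i=\cE_i$. By Eq.~\eqref{eq:decay}, $|A_i(\tau)-A_i(0)|$ is at most $C/(1+r)$ everywhere and at most $C\tau r^{-5/2}$ for $r>2\tau$. Therefore $\int|A_i|^2=O(\ln\tau)$ in this gauge, and minimizing can only lower the value.

The Fourier transform of $g^2kN_\tau$ is the correlator
\begin{equation}\label{eq:corr}
\tau\int\ud^2\xt\;\cE(\xt)\cdot\cE(\xt+\yt).
\end{equation}
Inserting a straight Wilson line between the two points changes it by at most $C\tau|\yt|\,\|A\|_{L^2}\|\cE\|_{L^4}^2$. This tends to zero, because Eq.~\eqref{eq:decay} gives $\|\cE\|_{L^4}^2\le C\tau^{-3/2}$.

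With the Wilson line the correlator is gauge invariant, and we evaluate it in the gauge $A_T=0$. There the radial and azimuthal potentials are $(\ub^{-2}+\vb^{-2})A_1$ and $\varpi A_2$. Let $\tau\to\infty$ with the coordinates $(u,\theta)$ of $\xt$ fixed. Those of $\xt+\yt$ tend to $(u',\theta)$, where $u'=u-\yt\cdot\hat\kt$ and $\hat\kt$ is the unit vector in the direction $\theta$. The Wilson line tends to $W(u)^{-1}W(u')$, and $\tau\cE_r\to0$. In the measure $\ud u\ud\theta$ the integrand is bounded by $C\ub^{-3/2}$. The limit of Eq.~\eqref{eq:corr} is therefore
\begin{equation}
\int\!\ud u\ud\theta\;n(u,\theta)\cdot n(u',\theta)
=g^2\!\int\!\ud^2\kt\;kN\cos(\kt\cdot\yt).
\end{equation}
Pointwise convergence of the Fourier transforms of these positive measures implies Eq.~\eqref{eq:limit}, by L\'evy's continuity theorem.

To average over the sources we need a bound that is uniform in time. Equation~\eqref{eq:eom} gives
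\begin{equation}
\tfrac12\partial_T(w^2|F|^2)\le w^2\nabla_a\big(\epsilon^{ab}B\cdot e_b+\Pi\cdot G_a\big).
\end{equation}
Integrate this between $T=0$ and a surface of constant $\tau$. In terms of the Minkowski stress tensor $\Theta$ one obtains $\tau\int\ud^2\xt\,(w^2/s)\,\Theta(\partial_T,\partial_\tau)\le K^2/2$, where
\begin{equation}
K^2=\int_{S^2}|F|^2\Big|_{T=0}
=\int\ud^2\xt\,\frac{(1+r^2)^2}{4}\big(\cE_\eta^2+\cB^2\big)\Big|_{\tau=0}.
\end{equation}
Now $2\partial_T=\ub^2\partial_u+\vb^2\partial_v$, so the dominant energy condition gives $2\Theta(\partial_T,\partial_\tau)\ge\ub^2\Theta(\partial_\tau,\partial_\tau)$. Since $w^2\ub^2\ge s$, we find
\begin{equation}\label{eq:ET}
\int\ud^2\kt\;kN_\tau\le2K^2/g^2\qquad\text{for all }\tau .
\end{equation}
Result 1 thus also holds for the averaged spectrum in any ensemble with $\langle K^2\rangle<\infty$.

\section{Corrections to the linearized approximation}
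\label{sec:series}

Appendix~\ref{app:coulomb} shows that the data \eqref{eq:init} can always be brought to Coulomb gauge by a smooth rotation. Let $X=(\cA,\Pi_0)$ be any such representative, and let $\kappa=\|X\|$. Consider the data $\lambda X$. After rescaling the fields, this amounts to keeping the initial condition fixed and multiplying the coupling inside the forward light cone by $\lambda$. Powers of $\lambda$ therefore count final state interactions, and the physical value is $\lambda=1$.

Let $\cG(T,T')$ be the propagator of the linear part of Eq.~\eqref{eq:short}. It is diagonal in spherical harmonics, for which $B$ and $\Pi$ obey Legendre's equation in $\cos T$. In particular $\cG(T,0)$ multiplies their harmonics by $P_\ell(\cos T)$. The coefficients of $F=\sum_m\lambda^mF^{(m)}$ follow from the recursion
\begin{multline}\label{eq:rec}
F^{(m)}(T)=\cG(T,0)F^{(m)}(0)+\sum_{j=1}^{m-1}\int_0^T\!\ud T'\,\cG(T,T')\\
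\times\Big[\cQ(A^{(j)},F^{(m-j)})+\frac{\cR(\phi^{(j)},F^{(m-j)})}{\sin T'}\Big],
\end{multline}
with $A^{(j)}=\delta_{j1}\cA+\int_0^Te^{(j)}$ and $\phi^{(j)}=\int_0^Ts\,\Pi^{(j)}$. The only nonzero initial values are
\begin{equation}
B^{(1)}=\epsilon^{ab}\nabla_a\cA_b,\quad \Pi^{(1)}=\Pi_0,\quad B^{(2)}=[\cA_1,\cA_2].
\end{equation}
Inserting this into Eqs.~\eqref{eq:W}--\eqref{eq:M} defines coefficients $n_m$ and $M_m$. Each contains both Wilson lines to all orders.

At first order $W=1$, and $\cB$ and $\cE_\eta$ evolve with the factor $J_0(k\tau)$. In coordinate space they are the averages of their initial values over a circle of radius $\tau$. At late times this circle becomes the line $\yt\cdot\hat\kt=-u$. So $n_1=\lim\tau(-\cB,\cE_\eta)$ is $1/2\pi$ times the integral of the initial values along that line. Its Fourier transform in $u$ is
\begin{equation}\label{eq:M1}
M_1=\frac1{2\pi}\big(-i\,\kt\times\cA(\kt),\ \cE_\eta(\kt)\big)_{\tau=0}.
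\end{equation}
The corresponding spectrum,
\begin{equation}\label{eq:BLM}
N_1=\frac{|\kt\times\cA(\kt)|^2+|\cE_\eta(\kt)|^2}{(2\pi)^2\,\pi g^2k^2}\bigg|_{\tau=0},
\end{equation}
is the approximation of Ref.~\cite{BLM}.

To sum the corrections, introduce for $t>0$ the weights
\begin{equation}\label{eq:weights}
c_{Lm}(t)=t^m\,m!\sum_{j=m}^{L}\genfrac{[}{]}{0pt}{}{j}{m}\frac{(1-e^{-1/t})^j}{j!},
\end{equation}
where the bracket is the unsigned Stirling number of the first kind.

\result{Result 2}{(a) There are constants $\kappa_0>0$ and $C_0$, depending only on $N_c$, such that for $\kappa<\kappa_0$}
\begin{equation}\label{eq:weak}
\Big\|M-\sum_{m=1}^LM_m\Big\|_*\le C_0\frac{(\kappa/\kappa_0)^{L+1}}{1-\kappa/\kappa_0}.
\end{equation}
\emph{(b) For arbitrary $\kappa$ there is a $t_0(\kappa)>0$ such that for $0<t\le t_0$}
\begin{equation}\label{eq:strong}
\Big\|M-\sum_{m=1}^Lc_{Lm}(t)M_m\Big\|_*\le\frac{C(\kappa)\,e^{1/t}}{(1+e^{-1/t})^{L}}.
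\end{equation}

For part (a), apply the basic estimate around the vacuum and put $\kappa_0=d(0)$. Then $n$ is holomorphic and obeys Eq.~\eqref{eq:nbound} for $|\lambda|<\kappa_0/\kappa$. Cauchy's inequality gives $|n_m|\le C(\kappa/\kappa_0)^m\ub^{-3/2}$, and Eq.~\eqref{eq:weak} follows.

For part (b) we continue analytically by a conformal map, a standard device~\cite{summation}. Set
\begin{equation}
\lambda=-t\ln(1-\zeta),\qquad|\zeta|\le\zeta_2=1-e^{-2/t}.
\end{equation}
On this disc $-t\ln2\le\mathrm{Re}\,\lambda\le2$ and $|\mathrm{Im}\,\lambda|<\pi t/2$. Take $t_0=\min\{1,d(2\kappa)/(\pi\kappa)\}$. Then $\lambda X$ lies within $d(2\kappa)$ of the real data $(\mathrm{Re}\,\lambda)X$, whose norm is at most $2\kappa$. Hence $n$ is holomorphic on the disc, and its $j$th Taylor coefficient in $\zeta$ is at most $C\zeta_2^{-j}\ub^{-3/2}$.

The physical point is $\zeta_1=1-e^{-1/t}$, and $\zeta_2/\zeta_1=1+e^{-1/t}$. Summing the terms with $j>L$ gives the right hand side of Eq.~\eqref{eq:strong}. The terms with $j\le L$ produce the weights \eqref{eq:weights}, because
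\begin{equation}
[-\ln(1-\zeta)]^m=m!\sum_{j\ge m}\genfrac{[}{]}{0pt}{}{j}{m}\frac{\zeta^j}{j!}.
\end{equation}
This proves Result 2.

The individual $M_m$ depend on the Gribov copy chosen at $\tau=0$, but the spectrum obtained from their sum does not. The convergence is uniform over all configurations with $\kappa\le\kappa_{\max}$. By Eq.~\eqref{eq:ET}, the remaining configurations carry a mean transverse energy of at most $2\langle K^2\mathbf 1_{\kappa>\kappa_{\max}}\rangle/g^2$.

The proof used only that the data are holomorphic in a parameter and real when it is real. We can therefore apply it to the dilute-dense expansion. Replace $\rho^B$ by $\mu\rho^B$ in the product \eqref{eq:wilson} for $V$. The data \eqref{eq:init} are then entire in $\mu$, so $n$ is holomorphic and obeys Eq.~\eqref{eq:nbound} in a complex neighborhood of $-1\le\mu\le2$. This gives the following statement.

\result{Result 3}{For any target, the expansion of $M$ in powers of the projectile charge density has a nonzero radius of convergence in the norm $\|\cdot\|_*$. With the weights \eqref{eq:weights} and small enough $t$, it converges geometrically to the exact amplitude for a projectile of any given strength.}

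In particular every saturation correction to $N$ is $O(1/k^2)$ for finite nuclei. The $1/k^4$ growth found in Ref.~\cite{LS3}, which assumes translation invariant ensembles, cannot persist down to $k=0$ in a finite configuration.

\section{An example with strong fields}
\label{sec:example}

We now show that the resummation cannot be omitted. Let $\hat x$ be the unit vector on the sphere, and take the $SU(2)$ Wilson lines
\begin{equation}\label{eq:hedgehog}
U=V=i\,\boldsymbol\sigma\cdot\hat x .
\end{equation}

\result{Result 4}{For these nuclei there is a minimizing Coulomb gauge in which the series $\sum_m\lambda^mM_m$ has radius of convergence at most $\sqrt3/2$ in the norm $\|\cdot\|_*$. It therefore diverges at $\lambda=1$.}

In the basis $-i\boldsymbol\sigma/2$ the commutator is the vector product. The ansatz $A_a=(H-1)\,\hat x\times\nabla_a\hat x$, $\phi=0$ gives $B=(H^2-1)\hat x$. It reduces Eq.~\eqref{eq:eom} to
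\begin{equation}\label{eq:ode}
\ddot H+\dot H\cot T=H(1-H^2),\qquad\dot H(0)=0 .
\end{equation}
Each nucleus has $H=-1$, so Eq.~\eqref{eq:init} gives $H(0)=-3$ and $\Pi_0=0$. A gauge rotation by $U$ turns this into $H(0)=3$, which is a Coulomb gauge field.

To see that it is an absolute minimum, we write the change of $\int|\cA|^2$ under a rotation $\Omega$ as a quadratic form in the matrix $\Omega^\dagger$, as in Ref.~\cite{vanBaal}. Its operator is $-\nabla^2-2\cA_a\nabla_a=\mathbf L^2-4\,\mathbf L\cdot\mathbf S$, with orbital angular momentum $\mathbf L$ and $\mathbf S=\boldsymbol\sigma/2$. The eigenvalues $\ell(\ell-1)$ and $(\ell+1)(\ell+2)$ are nonnegative.

The data $\lambda X$ have $H(0)=1+2\lambda$. For $\lambda_*=(-1+i\omega_0)/2$ with $\omega_0>0$, the solution is $H=i\omega$ with $\omega$ real. In the variable $\xi=\sin^2(T/2)$ it obeys
\begin{equation}\label{eq:omega}
\xi(1-\xi)\frac{\ud\omega}{\ud\xi}=\int_0^\xi(\omega+\omega^3)\ud\xi'.
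\end{equation}
The function $\omega_-=\omega_0/(1-\omega_0^2\xi/2)$ satisfies $\xi\,\mathrm d\omega_-/\mathrm d\xi\le\int_0^\xi\omega_-^3$ and has a smaller initial slope than $\omega$. Comparing derivatives at a first crossing shows that $\omega\ge\omega_-$. For $\omega_0>\sqrt2$ the solution therefore blows up at some $T_*<\pi$. By the same comparison, solutions with smaller $\omega_0$ exist for all $T<T_*$.

Suppose that the radius of convergence exceeded $|\lambda_*|$. By Parseval's identity, $\sum\lambda^mn_m$ would be holomorphic in a disc containing $\lambda_*$, with values in $L^2(\ud u\ud\theta)$. Continue along the segments $0\to-1/2\to\lambda_*$, on which the solution exists for $T<T_*$. The sum at $\lambda_*$ then equals the true radiation field for $T<T_*$.

The Wilson line drops out of the bilinear square of this field, which is $n\cdot n=s^6Y$ with $Y=(1+\omega^2)^2-\dot\omega^2$. So $Y$ would be integrable up to $T_*$. The quantity $I=(\dot\omega^2-Y)/2$ obeys
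\begin{equation}
\dot I=-2\dot\omega^2\cot T=-2(2I+Y)\cot T
\end{equation}
and would remain bounded. Then $\dot\omega^2=2I+Y$ would be integrable and $\omega$ bounded, which contradicts the blowup. Letting $\omega_0\to\sqrt2$ gives $|\lambda_*|\to\sqrt3/2$, as claimed.

\section{The infrared limit}
\label{sec:IR}

The formula \eqref{eq:BLM} gives a logarithmically divergent multiplicity. It is commonly expected that the full nonlinear evolution removes this divergence~\cite{BLM,LS3}. For finite nuclei we can test this exactly.

By Eq.~\eqref{eq:basic}, $\partial_T\phi$ and $\mathrm dW/\mathrm dT$ are integrable up to $T=\pi$. Let $W_\infty(\theta)$ be the limit of $W$, and let $\Phi=\phi(T=\pi,\chi=0)$. In Minkowski terms, $|\Phi|$ is the late time limit of $|A_\eta|$ at any fixed $\xt$.

Along a generator of the cone, Eqs.~\eqref{eq:defs} and~\eqref{eq:W} give
\begin{equation}
n\ud u=\mathrm d\big(sWA_2W^{-1}-\partial_\theta W\,W^{-1},\ W\phi W^{-1}\big).
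\end{equation}
Since $sA_2$ vanishes at both ends,
\begin{equation}\label{eq:soft}
M(k\to0)=\big(-\partial_\theta W_\infty W_\infty^{-1},\ W_\infty\Phi W_\infty^{-1}\big).
\end{equation}
This is the color memory~\cite{memory} of the collision. From Eq.~\eqref{eq:nbound} and $|e^{iku}-1|\le\min(2,k|u|)$, the correction to Eq.~\eqref{eq:soft} is $O(\sqrt k)$.

\result{Result 5}{To all orders in both sources,}
\begin{equation}\label{eq:IR}
N(\kt)=\frac{|\Phi|^2+|\partial_\theta W_\infty W_\infty^{-1}|^2+O(\sqrt k)}{\pi g^2k^2}.
\end{equation}
\emph{Let $\Lambda^{A,B}=\sum_j\Lambda_j^{A,B}$, and assume $\int\ud^2\xt\,[\partial_i\Lambda^A,\partial_i\Lambda^B]\ne0$. If both sources are multiplied by a real number $\mu$, the multiplicity diverges logarithmically for all $\mu$ outside a discrete set.}
\medskip

Only the last statement remains to be shown. The equations for $(\phi,\Pi,G)$ are linear and homogeneous at given $A$. Their initial value is $O(\mu^2)$, while $A=O(\mu)$. To leading order they therefore evolve freely, and Eq.~\eqref{eq:M1} gives
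\begin{equation}
\Phi=\frac{\mu^2}{2\pi}\int\ud^2\xt\,[\partial_i\Lambda^A,\partial_i\Lambda^B]+O(\mu^3).
\end{equation}
By the basic estimate, $|\Phi|^2$ is real analytic on the whole real $\mu$ axis. It is not identically zero, so its zeros are isolated.

Equation~\eqref{eq:IR} concerns the limit $k\to0$ at fixed nuclear size, taken after $\tau\to\infty$. It does not conflict with the screening seen on periodic lattices~\cite{lattice,BLM}, which model an infinite system. It does show that screening cannot make the classical multiplicity of a generic finite system converge.

\section{Conclusion and perspectives}

For finite nuclei of any density, the CYM gluon spectrum has a gauge invariant limit at infinite time, and the linearized Coulomb gauge formula is the first term of an expansion of that limit. The corrections converge when the initial fields are weak and can diverge when they are strong. With the weights \eqref{eq:weights} they always converge, uniformly in $\kt$, and so do the saturation corrections to the dilute-dense limit. The exact spectrum generically keeps a $1/k^2$ singularity, with a coefficient fixed by the color memory.

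We have not optimized the constants, and the guaranteed rate of convergence deteriorates quickly as $\kappa$ grows. Our bounds therefore do not explain why the first term is as accurate as Ref.~\cite{BLM} found for large $Q_sR$. That would require estimates that are uniform in the nuclear size. Such estimates are also needed to describe the window $1/R\ll k\ll Q_s$.

\appendix

\section{Existence of the Coulomb gauge}
\label{app:coulomb}

In two dimensions both $\int|A|^2$ and the condition $\nabla_aA_a=0$ are conformally invariant, so we may work on the sphere. Let $A$ be square integrable. Following Ref.~\cite{DZ}, we minimize the $L^2$ norm of
\begin{equation}
\cA=(\Omega A-\nabla\Omega)\,\Omega^\dagger
\end{equation}
over $\Omega\in H^1(S^2,SU(N_c))$. A minimizing sequence is bounded in $H^1$, so a subsequence converges weakly and almost everywhere. The functional is a convex function of the matrix $\Omega$, namely a multiple of $\int|\Omega A-\nabla\Omega|^2$, so the limit is a minimizer.

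Varying $\Omega$ gives $\nabla_a\cA_a=0$. Hence $\cA_b=\epsilon^{ab}\nabla_a\Xi$ with $\Xi\in H^1$, and the curvature of $\cA$ gives
\begin{equation}\label{eq:Xi}
-\nabla^2\Xi=[\nabla_1\Xi,\nabla_2\Xi]-\Omega B\Omega^\dagger .
\end{equation}
Theorem 1.1 of Sharp and Topping~\cite{ST} concerns weak $H^1$ solutions of $-\nabla^2\Xi=O_a\nabla_a\Xi+j$ on a disc. If the matrices $O_a\in L^2$ are antisymmetric and $j\in L^p$ with $1<p<2$, then $\Xi\in W^{2,p}_{\rm loc}$.

This applies to Eq.~\eqref{eq:Xi} wherever $A$ is smooth, because a commutator acts antisymmetrically. There $\cA$ lies locally in every $L^q$ with $q<\infty$. Using $\nabla\Omega=\Omega A-\cA\Omega$ and Eq.~\eqref{eq:Xi} alternately gains one derivative at each step. Thus $\Omega$ is smooth wherever $A$ is. We do not need uniqueness.

\section{Bounds for real fields}
\label{app:real}

In this appendix $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(S^2)$, and $\|\cdot\|_q$ is the $L^q$ norm. Constants depend only on $\kappa$ and $N_c$.

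\subsection{Local solution}

The operator $\cL$ is antisymmetric, and both $\cL$ and $P$ commute with the Hodge Laplacian $\Delta$. It follows that $w(T)\cG(T,T')/w(T')$ is a contraction in every Sobolev norm built from $\Delta$; see Eq.~\eqref{eq:f} below.

Write Eq.~\eqref{eq:short} in Duhamel form, with $A=A(0)+\int_0^Te$ and $\phi/s=s^{-1}\int_0^Ts\,\Pi$. On any interval $[0,T_1]$ with $T_1<\pi$, these are Volterra operators with bounded kernels. Since $H^2(S^2)$ is an algebra, Picard iteration gives a unique local solution for real or complex data. It is holomorphic in $X$, is smooth if $X$ is, and continues as long as $\|F\|_{H^2}$ is bounded. By Gronwall's inequality, a solution bounded on $[0,T_1]$ is stable there under small complex changes of $X$.

The equations propagate Gauss's law and the relations \eqref{eq:defs} for $B$ and $G$. In the rest of this appendix $X$ is real and smooth, with $\|X\|\le\kappa$.

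\subsection{Covariant energy estimates}

Set $f=wF$ and introduce the time $\sigma=\int_0^T\ud T/w\in[0,\infty)$. A prime denotes $\partial_\sigma$. For $\sigma\ge\pi/2$ we have $w=s=1/\cosh(\sigma-\pi/2)$ and $s'=-\gamma s$, where $\gamma=|\cos T|$. Equation~\eqref{eq:short} becomes
\begin{equation}\label{eq:f}
f'=w\big[\cL f+\cQ(A,f)\big]+\frac ws\cR(\phi,f)-\Gamma f .
\end{equation}
Here $\Gamma=P\cot T$ for $T\le\pi/2$ and $\Gamma=\gamma(1-P)$ afterwards, so $\Gamma\ge0$. The operator in brackets is antisymmetric, and $\cR(\phi,\cdot)$ is antisymmetric at each point. With $\beta=\|(1-P)f\|$ we obtain
\begin{equation}\label{eq:dissip}
\|f\|\le K,\qquad\int_3^\infty\beta^2\ud\sigma\le K^2,
\end{equation}
where we used $\gamma\ge1/2$ for $\sigma\ge3$. Since $\phi'=sw\Pi$ and $D\phi=sG$, also
\begin{equation}\label{eq:phi}
\|\phi\|+\|D\phi\|\le C .
\end{equation}

Define
\begin{equation}
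\begin{gathered}
y=\|f\|_4^2,\qquad z^2=1+\|f\|^2+\|Df\|^2,\\
z_2^2=z^2+\|D^2f\|^2 .
\end{gathered}
\end{equation}
Kato's inequality $|\nabla|f||\le|Df|$ allows us to use the two dimensional Sobolev and Gagliardo-Nirenberg inequalities with covariant derivatives:
\begin{equation}\label{eq:GN}
\begin{gathered}
\|f\|_q\le C\|f\|^{2/q}z^{1-2/q}\quad(4\le q\le6),\\
\|f\|_6^3\le Cyz,\quad\|Df\|_4^2\le Czz_2,\quad\|f\|_\infty\le Cz_2 .
\end{gathered}
\end{equation}
In particular $y\le Cz$.

Commuting $D$ through Eq.~\eqref{eq:f} produces commutators with $we$, $wB$ and $wG$, which are components of $f$. It also produces $w$ times the curvature of the sphere. Thus $Df$ obeys Eq.~\eqref{eq:f} with a source bounded by $C(|f|^2+|f|)$, and $D^2f$ obeys it with a source bounded by $C(|f|+1)|Df|$. Pairing Eq.~\eqref{eq:f} itself with $|f|^2f$ gives $(y^2)'\le Cw\|f\|_6^3\,z$. Altogether,
\begin{equation}\label{eq:system}
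z'\le C(y+1),\qquad y'\le Cwz^2,\qquad z_2'\le Cz\sqrt{z_2}.
\end{equation}

Suppose that $z\le z_*$ on $[0,\sigma]$. The last inequality gives $z_2\le C(1+\sigma)^2z_*^2$, which bounds $\|f\|_\infty$. Using $A'=we$ and $\nabla f=Df-[A,f]$, we bound in turn $\|A\|_\infty$, $\|\nabla f\|$, $\|\nabla A\|$, $\|\nabla^2f\|$ and $\|\nabla^2A\|$. Each step is a product or a time integral of earlier bounds. Hence, for a fixed exponent $b$,
\begin{equation}\label{eq:convert}
\|f\|_{H^2}+\|A\|_{H^2}\le C\,[(1+\sigma)z_*]^b .
\end{equation}
The first inequality in \eqref{eq:system} gives
\begin{equation}\label{eq:crude}
z\le Ce^{C\sigma},
\end{equation}
so the solution exists for all $T<\pi$. For strong fields this growth is too fast to give Eq.~\eqref{eq:basic}, and we now improve it.

\subsection{Absence of concentration at $T=\pi$}

Let $Z=sz$. We shall prove that
\begin{equation}\label{eq:key}
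\int_3^\infty Z^2\,\frac{\ud\sigma}{\sigma}\le C .
\end{equation}
As for other critical wave equations~\cite{ShS}, the idea is to exploit a time integrated bound, here Eq.~\eqref{eq:dissip}. That bound controls only the longitudinal fields. We therefore construct a higher energy whose error terms all contain one of them.

For $\sigma\ge3$ write $f=(p,h,s\psi)$, with $p=se$, $h=D\phi$ and $\psi=(B,\Pi)$. Then $\beta=\|s\psi\|$, $A'=p$, $\phi'=s^2\Pi$, and
\begin{equation}\label{eq:late}
\begin{gathered}
\psi'=(\epsilon^{ab}D_ap_b,\ D_ah_a),\\
-[\phi,\psi]=(\epsilon^{ab}D_ah_b,\ D_ap_a),\\
p_b'=s^2\epsilon^{ab}D_aB-[\phi,h_b],\quad h_b'=s^2D_b\Pi-[\phi,p_b].
\end{gathered}
\end{equation}
The second line consists of the identity $\epsilon^{ab}D_aD_b\phi=[B,\phi]$ and Gauss's law. Differentiating the first line and using the others gives
\begin{equation}\label{eq:wave}
\begin{gathered}
\psi''=s^2D_aD_a\psi+[\phi,[\phi,\psi]]+S,\\
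S=\big(\epsilon^{ab}([p_a,p_b]-[h_a,h_b]),\ 2[p_a,h_a]\big).
\end{gathered}
\end{equation}
Define
\begin{equation}
J=s^2\Big\{\|\psi'\|^2+s^2\|D\psi\|^2+\|[\phi,\psi]\|^2-2(\psi,S)\Big\}.
\end{equation}

We first compare $J$ with $Z^2$. On the unit sphere, integration by parts gives
\begin{equation}
\|Dp\|^2+\|p\|^2=\|\epsilon^{ab}D_ap_b\|^2+\|D_ap_a\|^2+O\Big(\int|B||p|^2\Big),
\end{equation}
and the same for $h$. Together with the first two lines of Eq.~\eqref{eq:late} and $s^2\int|\psi||f|^2\le s\beta y\le C\beta Z$, this yields
\begin{equation}\label{eq:JZ}
|J-Z^2|\le C(\beta Z+s^2)\le\tfrac12Z^2+C(\beta^2+s^2).
\end{equation}

Next we differentiate $J$ using Eq.~\eqref{eq:wave}. The terms $(\psi',S)$ cancel, and
\begin{multline}
J'=-2\gamma J-2\gamma s^4\|D\psi\|^2+2s^4(D_a\psi,[p_a,\psi])\\
+2s^4([\phi,\psi],[\Pi,\psi])-2s^2(\psi,S').
\end{multline}
By Eq.~\eqref{eq:late}, $|S'|\le C|f|(s^2|D\psi|+|\phi||f|)$. Therefore
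\begin{equation}\label{eq:Jprime}
J'\le-2\gamma J+Cs^2\!\int\!|s\psi||f||Df|+Cs\!\int\!|s\psi||\phi||f|^2 .
\end{equation}
Since $\|s\psi\|_4^2\le C\beta z$ and $\|f\|_4^2\le Cz$, the first error term is at most $C\sqrt\beta\,Z^2$.

For the second we use $\|\phi\|_\nu\le C\sqrt\nu\,(\|\phi\|+\|D\phi\|)$, valid uniformly in $\nu\ge2$~\cite{Trudinger}. For $\nu\ge6$ and $q=4\nu/(\nu-2)$, H\"older's inequality and Eqs.~\eqref{eq:phi} and~\eqref{eq:GN} give
\begin{equation}
s\!\int\!|s\psi||\phi||f|^2\le s\beta\|\phi\|_\nu\|f\|_q^2\le C\beta\sqrt\nu\,Z\,z^{2/\nu}.
\end{equation}
Choose $\nu=2\sigma$. Then $z^{2/\nu}\le C$ by Eq.~\eqref{eq:crude}, and this term is at most $C\beta\sqrt\sigma\,Z$.

By Eq.~\eqref{eq:JZ} we can add a constant to $J$ so that $\bar J=J+C\ge Z^2/2$. Insert Eq.~\eqref{eq:JZ} into Eq.~\eqref{eq:Jprime}, and apply Young's inequality in the forms $C\sqrt\beta\le\frac18+C'\beta^2$ and $C\beta\sqrt\sigma Z\le\frac18Z^2+C'\sigma\beta^2$. We get
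\begin{equation}
\bar J'+\tfrac14Z^2\le C\beta^2\bar J+C(\sigma\beta^2+s^2),
\end{equation}
and hence
\begin{equation}
\Big(\frac{\bar J}{\sigma}\Big)'+\frac{Z^2}{4\sigma}\le C\beta^2\,\frac{\bar J}{\sigma}+C(\beta^2+s^2).
\end{equation}
Both $\beta^2$ and $s^2$ are integrable in $\sigma$. Gronwall's inequality bounds $\bar J/\sigma$, and integrating once more proves Eq.~\eqref{eq:key}.

\subsection{Polynomial growth}

The integral of $1/\sigma$ diverges. So for every $\varepsilon>0$, Eq.~\eqref{eq:key} provides a time $\sigma_0\le3\exp(C/\varepsilon^2)$ with $Z(\sigma_0)\le\varepsilon$. Put $z_0=z(\sigma_0)$. Then $y(\sigma_0)\le Cz_0$, and $w(\sigma)\le2w(\sigma_0)e^{\sigma_0-\sigma}$ for $\sigma\ge\sigma_0$.

As long as $z\le C_1z_0(1+\sigma-\sigma_0)$, Eq.~\eqref{eq:system} gives first $y\le Cz_0(1+C_1^2\varepsilon)$ and then
\begin{equation}
z\le z_0+C_2z_0(1+C_1^2\varepsilon)(\sigma-\sigma_0),
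\end{equation}
with $C_2$ independent of $C_1$ and $\varepsilon$. For $C_1=4C_2+2$ and $\varepsilon=C_1^{-2}$ this improves the assumed bound, which therefore holds for all $\sigma\ge\sigma_0$.

Using Eq.~\eqref{eq:crude} up to $\sigma_0$, we conclude that $z\le C(1+\sigma)$. Equation~\eqref{eq:convert} and $\phi'=sw\Pi$ now give
\begin{equation}\label{eq:poly}
\|f\|_{H^2}+\|A\|_{H^2}\le C(1+\sigma)^{2b},\qquad\|\phi\|_{H^2}\le C_\phi .
\end{equation}

\section{Bounds for complex fields}
\label{app:complex}

For complex data the term $\cR(\phi,f)$ is no longer antisymmetric, and it does not decay with $\sigma$. We control it in the norm
\begin{equation}
\|f\|_\varepsilon^2=\|f\|^2+\varepsilon^4\|\Delta f\|^2,\qquad0<\varepsilon\le1 .
\end{equation}
The commutator of $\varepsilon^2\Delta$ with $\cR(\phi,\cdot)$, applied to $f$, has norm at most
\begin{multline}
C\varepsilon^2\big(\|\nabla\phi\|_4\|\nabla f\|_4+\|\nabla^2\phi\|\,\|f\|_\infty\big)\\
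\le C\sqrt\varepsilon\,\|\phi\|_{H^2}\|f\|_\varepsilon .
\end{multline}
Here we used $\|\nabla f\|_4\le C\|f\|^{1/4}\|f\|_{H^2}^{3/4}$ and $\|f\|_\infty\le C\|f\|^{1/2}\|f\|_{H^2}^{1/2}$. The real part of $\phi$ acts antihermitianly. For $\sigma\ge\pi/2$, Eq.~\eqref{eq:f} therefore gives $\|f\|_\varepsilon'\le\varrho\,\|f\|_\varepsilon$, where
\begin{equation}
\varrho=C_3\big(\|\mathrm{Im}\,\phi\|_\infty+\sqrt\varepsilon\,\|\phi\|_{H^2}+\varepsilon^{-2}s\|A\|_{H^2}\big).
\end{equation}

Fix $\varepsilon$ so that $C_3\sqrt\varepsilon\,C_\phi\le1/6$. Suppose that at a time $\sigma_1$ the complex fields $(f,A,\phi)$ lie within $\delta\le1$, in $H^2$, of a real solution obeying Eq.~\eqref{eq:poly}. As long as $\varrho\le1/2$ after $\sigma_1$, we have
\begin{equation}\label{eq:tail}
\|f\|_{H^2}+\|A\|_{H^2}\le C\varepsilon^{-2}(1+\sigma_1)^{2b}e^{(\sigma-\sigma_1)/2}.
\end{equation}
Since $s\le Ce^{-\sigma}$, both $s\|A\|_{H^2}$ and $\|\phi-\phi(\sigma_1)\|_{H^2}$ are then at most $C\varepsilon^{-2}(1+\sigma_1)^{2b}e^{-\sigma_1}$. Consequently
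\begin{equation}
\varrho\le\tfrac16+C\delta+C\varepsilon^{-4}(1+\sigma_1)^{2b}e^{-\sigma_1}.
\end{equation}
Choose $\sigma_1$ large and $\delta$ small, both depending only on $\kappa$, so that the right hand side is at most $1/3$. By continuity $\varrho$ never reaches $1/2$, and Eq.~\eqref{eq:tail} holds for all $\sigma\ge\sigma_1$.

Stability on the finite interval $[0,\sigma_1]$ provides a $d(\kappa)>0$ such that data within $d(\kappa)$ of the real data satisfy the assumption at $\sigma_1$. Finally, $H^2$ embeds in the continuous functions and $e^{\sigma/2}\le Cw^{-1/2}$. Equation~\eqref{eq:tail} thus gives Eq.~\eqref{eq:basic}, which completes the proof of the basic estimate.

\end{document}
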